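\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sca}{\mathsf s}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{On dynamical systems perturbed by a null-recurrent fast motion: Long time scales and fast motions with drift}
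\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an ordinary differential equation that is perturbed mainly while a null-recurrent fast diffusion is near the origin. The two motions are fully coupled, and the fast one may have a drift of Bessel type with any index $\alpha\in(0,1)$. On bounded time intervals the deviations from the unperturbed motion are of order $\e^{1-\alpha}$, and we find their limit. For systems with first integrals we follow the deviations on every longer time scale, up to and including the scale $\e^{2-2/\alpha}$ on which they become of order one. The limit is a diffusion time changed by an independent inverse $\alpha$-stable subordinator. Its coefficients are averages with respect to the stationary measure of a nonlocal operator along the unperturbed flow.
\end{abstract}

\section{Introduction}

A system whose components evolve at very different speeds can often be replaced, to leading order, by an effective equation for the slow components. One then wants to know how large the error is and how it accumulates over long times. We consider these questions for the system
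\begin{align}
dX^\e&=\e^{-2}\phi(X^\e,Y^\e)\,dt+\e^{-1}\varphi(X^\e,Y^\e)\,dW,\label{eq:X}\\
dY^\e&=[b_1(Y^\e)+b_2(X^\e,Y^\e)]\,dt+\sigma(X^\e,Y^\e)\,dW.\label{eq:Y}
\end{align}
The fast motion $X^\e$ is real valued, the slow motion $Y^\e$ takes values in $\R^d$, and both are driven by the same multidimensional Brownian motion $W$.

If the fast motion with $y$ frozen has an invariant probability measure, the answers go back to Khasminskii (\cite{K68}, see also \cite{FW12}). There is an averaging principle and, when the averaged motion is deterministic, there are Gaussian deviations around it and a diffusion of its first integrals on a longer time scale.

For a null-recurrent fast motion only part of this picture is available. Khasminskii and Krylov (\cite{KK01}) showed that for $\phi=0$ the leading order is determined by the coefficients at large $|x|$; a drift was allowed in \cite{N03}. When $b_2$ and $\sigma$ decay in $x$, the process $Y^\e$ therefore converges to the solution $y(t)$ of $\dot y=b_1(y)$. Pajor-Gyulai and Salins (\cite{PGS16}) found the next term when $\e X^\e$ is a Brownian motion independent of the noise in \eqref{eq:Y}. They proved that $\e^{-1/2}(Y^\e-y)$ converges to the solution of a linear equation whose noise is a Brownian motion run on a local time clock. In \cite{PGS17}, which is the work closest to ours, they extended this to the fully coupled system. Phalempin (\cite{Ph24}) obtained analogues on bounded time intervals for deterministic fast flows that preserve an infinite measure and do not depend on the slow variable.

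Two restrictions remain in \cite{PGS17}. The fast motion has no drift. Moreover, time is confined to bounded intervals unless $b_1\equiv0$, in which case a limit on the scale $\e^{-2}$ is also obtained. The behavior on that scale was raised as a question in \cite{PGS16}, and a result on first integrals was announced in the preliminary report \cite{PG15}, but we know of no published long-time theorem with $b_1\not\equiv0$.

In this paper we remove both restrictions. We allow $\phi$ to behave like $(\frac12-\alpha)|\varphi|^2/x$ at infinity for any $\alpha\in(0,1)$, the driftless case having $\alpha=\frac12$. We first prove the limit theorem on bounded intervals, where the right normalization is $\e^{1-\alpha}$. Our main result concerns systems with first integrals, under an ergodicity condition on the level sets. Over a time $T$ with $1\ll T\ll\e^{2-2/\alpha}$ the first integrals deviate by $\e^{1-\alpha}T^{\alpha/2}$, and the normalized deviation converges to a fractional kinetic process. For $T=\e^{2-2/\alpha}$ they converge to a time-changed diffusion, in which $b_2$ appears as well.

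The new difficulty on long time scales is to determine where on an orbit the perturbation acts. Between two visits of $X^\e$ to the origin, the slow motion follows the flow of $b_1$ for the duration of an excursion. This duration depends on the sign of the excursion and, through $\varphi$, on the part of the orbit that is traversed. The points at which the perturbation acts thus form a jump process along the orbit. We show that the coefficients must be averaged against the stationary measure of this process, which need not be invariant under the flow.

Several of our tools are borrowed. Lemma \ref{lem:occ} adapts the It\^o--Tanaka argument of \cite[Lemma 3.1]{PGS16}. The use of occupation measures follows Kurtz (\cite{Ku92}). The test functions in Lemma \ref{lem:stat} come from the extension problem for fractional powers (\cite{MO69}, \cite{CS07}, \cite{ST10}). Resonances are handled by Krylov's estimate, as in \cite{KP08}.

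The results are stated in Section \ref{sec:main}, and Section \ref{sec:aux} contains estimates that are uniform in the time scale. Bounded intervals are treated in Section \ref{sec:simple} and long time scales in Section \ref{sec:long}. In Section \ref{sec:erg} we verify the ergodicity condition and deduce the deviations of angle variables.

\section{The main result}\label{sec:main}

Let $(X^\e,Y^\e)$, $0<\e\le1$, be any weak solution of \eqref{eq:X}--\eqref{eq:Y} defined for all $t\ge0$, with nonrandom initial data such that $Y^\e(0)=y_0$ and $\e X^\e(0)\to x_0\in\R$. We assume the following throughout.

\begin{itemize}
\item[(A1)] The functions $\phi,\varphi,b_2,\sigma$ are continuous. The vector field $b_1$ is $C^1$ and generates a flow $\Phi_t$, $t\in\R$. We write $y(t)=\Phi_ty_0$.
\item[(A2)] We have $0<c_1\le|\varphi|^2\le c_2$, the function $|\varphi(x,\cdot)|^2$ is locally Lipschitz uniformly in $x$, and the following limits exist:
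\[
\frac1{a_\pm(y)}=\lim_{r\to\infty}\frac1r\int_0^r\frac{du}{|\varphi(\pm u,y)|^2}.
\]
\item[(A3)] For some $\alpha\in(0,1)$,
\[
\frac{\phi(x,y)}{|\varphi(x,y)|^2}=\Big(\frac12-\alpha\Big)\frac{x}{1+x^2}+\psi(x,y),\qquad \sup_y|\psi(\cdot,y)|\in L^1(\R).
\]
With $\kappa(x,y)=\exp(2\int_0^x\psi(u,y)du)$, the functions $\kappa_\pm(y)=\kappa(\pm\infty,y)$ are locally Lipschitz.
\item[(A4)] The function $(1+|x|)^{1-2\alpha}\sup_y(|b_2|+\Tr\sigma\sigma^T)(x,y)$ is in $L^1(\R)$.
\end{itemize}

The hypotheses of \cite{PGS16} and \cite{PGS17} imply these with $\alpha=\frac12$ and $\psi=0$. Note that $a_\pm$ are locally Lipschitz and that $a_\pm$ and $\kappa$ lie between positive constants. Put
\[
\gamma=\frac1\alpha,\qquad \sca(x)=\int_0^x\Big(\frac{\sqrt{1+u^2}}{2\alpha}\Big)^{2\alpha-1}du,\qquad m(x,y)=\frac{\kappa(x,y)}{\sca'(x)|\varphi(x,y)|^2}.
\]
For frozen $y$ the fast motion is null recurrent with invariant density $m(\cdot,y)$. We set
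\[
\beta(y)=\int_\R b_2(x,y)\,m(x,y)\,dx,\qquad \Sigma(y)=\int_\R\sigma\sigma^T(x,y)\,m(x,y)\,dx.
\]
For a time scale $T=T_\e\in[1,\e^{2-2/\alpha}]$, let
\begin{equation}\label{eq:scales}
\delta=\e^{1-\alpha}T^{\alpha/2}\le1,\qquad \eta=(\e^2/T)^\alpha,\qquad Z^\e_t=\eta\,\sca(X^\e(Tt)).
\end{equation}
For $\alpha=\frac12$ and $T=1$ this is $Z^\e=\e X^\e$. Convergence of processes always means convergence in law as $\e\to0$ for the locally uniform topology.

We begin with $T=1$. The limit of the fast motion is described by a pair $(Z,L)$ of continuous adapted processes with the following properties, where $Z^\pm=\max(\pm Z,0)$.
\begin{itemize}
\item[(Z1)] We have $Z_0=\sgn(x_0)(|x_0|/2\alpha)^{2\alpha}$, $L_0=0$, and $L$ is nondecreasing. The set $\{t:Z_t=0\}$ has Lebesgue measure zero and carries $dL$.
\item[(Z2)] The processes $M^\pm_t=Z_t^\pm-Z_0^\pm-\frac12\int_0^t\kappa_\pm(y(s))\,dL_s$ are local martingales, and
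\[
\qv{M^\pm}_t=\int_0^t\one_{\{\pm Z_s>0\}}\,a_\pm(y(s))\,|Z_s|^{2-\gamma}ds.
\]
\end{itemize}
Up to a change of the space variable, $Z$ is a skew Bessel process of dimension $2-2\alpha$ whose speed and skewness depend on time.

\begin{Theorem}\label{thm:short}
Assume (A1)--(A4) and let $T=1$. A pair satisfying (Z1)--(Z2) exists and is unique in law. The process $(Z^\e,\e^{\alpha-1}(Y^\e-y))$ converges to $(Z,\zeta)$, where
\begin{equation}\label{eq:zeta}
d\zeta_t=Db_1(y(t))\zeta_t\,dt+\sqrt{\Sigma(y(t))}\,dV_t,\qquad\zeta_0=0,
\end{equation}
and $V_t=\bar W(L_t)$ for a Brownian motion $\bar W$ independent of $(Z,L)$. If $\sigma\equiv0$, the same holds for $\e^{2\alpha-2}(Y^\e-y)$, with $\beta(y(t))\,dL_t$ as the last term of \eqref{eq:zeta}.
\end{Theorem}

For long time scales we need two more assumptions.
\begin{itemize}
\item[(A5)] There is $H\in C^2(\R^d,\R^n)$ such that $DH\,b_1=0$, $|H(y)|\to\infty$ as $|y|\to\infty$, and $|DH|+|D^2H|\le C(1+|H|)$. We write $h_0=H(y_0)$.
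\item[(A6)] Either $b_1\equiv0$, or for each $y$ we have $\frac1r\int_x^{x+r}|\varphi(\pm u,y)|^{-2}du\to1/a_\pm(y)$ as $r\to\infty$, uniformly in $x\ge0$.
\end{itemize}
Condition (A6) holds, for instance, if $|\varphi(\cdot,y)|$ is asymptotically constant or periodic on each half-line.

Let $\Phi^\pm$ be the flows of $b_1/a_\pm$. The jump process described in the introduction has the generator
\begin{equation}\label{eq:D}
\cD f(y)=\sum_\pm\kappa_\pm(y)\int_0^\infty\big[f(\Phi_s^\pm y)-f(y)\big]\frac{ds}{s^{1+\alpha}}.
\end{equation}
A compactly supported finite measure $\nu$ is called \emph{stationary} if $\nu(\cD f)=0$ for all $f\in C^1(\R^d)$. A value $h$ of $H$ is called an \emph{ergodic level} if the compact set $K_h=H^{-1}(h)$ carries exactly one $\Phi$-invariant probability measure $\mu_h$ and exactly one stationary probability measure. For such $h$ we put $\bar a_\pm(h)=\mu_h(a_\pm)$, and we let $\nu_h$ be the stationary measure on $K_h$ normalized by
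\begin{equation}\label{eq:norm}
\nu_h(\kappa_+)\,\bar a_+(h)^{-\alpha}+\nu_h(\kappa_-)\,\bar a_-(h)^{-\alpha}=2.
\end{equation}
The second requirement in the definition follows from the first under a mild condition.

\begin{Proposition}\label{prop:erg}
Suppose that $K_h$ carries exactly one $\Phi$-invariant probability measure $\mu_h$, and that for some $q>1/\alpha$
\begin{equation}\label{eq:log}
\sup_{y\in K_h}\Big|\frac1t\int_0^t\Big(\frac{a_+}{\mu_h(a_+)}-\frac{a_-}{\mu_h(a_-)}\Big)(\Phi_sy)\,ds\Big|=O\big((\log t)^{-q}\big),\qquad t\to\infty.
\end{equation}
Then $h$ is an ergodic level. Condition \eqref{eq:log} holds if $K_h$ is a point, a periodic orbit, or a torus on which $\Phi$ is $C^1$-conjugate to a Diophantine linear flow. It also holds if $a_+/a_-$ is constant on $K_h$, and in that case
\begin{equation}\label{eq:explicit}
\nu_h(dy)=\frac{2a_-(y)/\bar a_-(h)}{\kappa_+(y)\bar a_+(h)^{-\alpha}+\kappa_-(y)\bar a_-(h)^{-\alpha}}\,\mu_h(dy).
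\end{equation}
\end{Proposition}

Invariance and stationarity are preserved under weak limits of measures on a compact set. Hence the ergodic levels form a Borel set, on which $\mu_h$ and $\nu_h$ depend continuously on $h$. Define
\begin{gather*}
\beta_H=DH\,\beta+\tfrac12\Tr(\Sigma D^2H),\qquad\Sigma_H=DH\,\Sigma\,DH^T,\\
\bar\beta(h)=\nu_h(\beta_H),\qquad\bar\Sigma(h)=\nu_h(\Sigma_H).
\end{gather*}
Extend $\bar\beta$ and $\bar\Sigma\ge0$ from the ergodic levels to $\R^n$ in any locally bounded Borel way, and let $\cA=\bar\beta\cdot\nabla+\frac12\Tr(\bar\Sigma D^2)$. For an open set $G\ni h_0$, a \emph{solution of the martingale problem in $G$} is a continuous process $U$ with $U(0)=h_0$, constant after its exit from $G$, such that $f(U(l))-\int_0^l\cA f(U(r))dr$ is a martingale for all $f\in C_c^2(G)$.

Finally, let $L_\alpha$ be the inverse of the driftless subordinator with L\'evy measure $c_\alpha s^{-1-\alpha}ds$, where $c_\alpha=(2\alpha^2)^\alpha/\Gamma(\alpha)$. Let $V_\alpha=\bar W(L_\alpha)$, where $\bar W$ is an independent $n$-dimensional Brownian motion.

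\begin{Remark}
The process $L_{1/2}$ is Brownian local time at zero, so $V_{1/2}$ is the noise found in \cite{PGS16}. In general $V_\alpha$ is the fractional kinetic process. For a single null-recurrent Markov process, $L_\alpha$ and $V_\alpha$ are the classical limits of additive functionals and of martingales (\cite{DK57}, \cite{HL03}).
\end{Remark}

\begin{Theorem}\label{thm:long}
Assume (A1)--(A6).
\begin{itemize}
\item[(i)] Let $1\ll T\ll\e^{2-2/\alpha}$, and let $h_0$ be an ergodic level. Then
\[
\frac{H(Y^\e(T\,\cdot))-h_0}{\e^{1-\alpha}T^{\alpha/2}}\quad\text{converges to}\quad\sqrt{\bar\Sigma(h_0)}\;V_\alpha.
\]
\item[(ii)] Let $T=\e^{2-2/\alpha}$ and let $G\ni h_0$ be open. Suppose that the set $\cN$ of non-ergodic values of $H$ in $G$ is Lebesgue null, and that $\Sigma_H$ is positive definite on $H^{-1}(\cN)$. Suppose also that uniqueness in law holds for the martingale problem in $G$. Then that problem has a solution $U$, the family $H(Y^\e(T\,\cdot))$ is tight, and every limit point, stopped at its exit from $G$, has the law of $U(L_\alpha(\cdot))$ with $U$ and $L_\alpha$ independent. In particular, if $U$ does not leave $G$, then
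\[
H(Y^\e(\e^{2-2/\alpha}\,\cdot))\quad\text{converges to}\quad U(L_\alpha(\cdot)).
\]
\end{itemize}
Both convergences hold jointly with that of $Z^\e$. The joint limit is given by \eqref{eq:joint}.
\end{Theorem}

\begin{Remark}
Suppose that $G\subset H(\R^d)$ and that $\Sigma_H$ is positive definite on $H^{-1}(G)$. Then the hypotheses of (ii) hold in each of the following cases:
\begin{itemize}
\item[(a)] every level in $G$ is ergodic, as for a family of periodic orbits;
\item[(b)] almost every level in $G$ is ergodic and $n\le2$;
\item[(c)] $H$ is the vector of actions in action-angle coordinates on $H^{-1}(G)$, almost every torus is nonresonant, and $a_+/a_-$ is a function of $H$.
\end{itemize}
Indeed, a martingale problem with locally bounded coefficients and a locally uniformly elliptic diffusion matrix has at most one solution if that matrix is continuous or if $n\le2$ (\cite[Chapters 7 and 10]{SV79}). In case (c) a continuous extension of $\bar\Sigma$ is provided by \eqref{eq:explicit}. We do not treat the passage of $U$ through a separatrix.
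\end{Remark}

\begin{Remark}
For $\alpha=\frac12$ and $\psi=0$, Theorem \ref{thm:short} reduces to the bounded-time theorems of \cite{PGS16} and \cite{PGS17}. The long-time setting of \cite{PGS17} is the case $b_1\equiv0$, $H(y)=y$ of Theorem \ref{thm:long}(ii), in which every level set is a point.
\end{Remark}

For an integrable system, part (i) determines the deviation of the whole trajectory.

\begin{Corollary}\label{cor:angle}
In the setting of Theorem \ref{thm:long}(i), let $\vartheta$ be a $C^2$ map from a neighborhood of $K_{h_0}$ to a torus such that $D\vartheta\,b_1=\Omega(H)$ with $\Omega\in C^1$. Then, jointly with the convergence in (i),
\[
\frac{\vartheta(Y^\e(Tt))-\vartheta(y(Tt))}{\e^{1-\alpha}T^{1+\alpha/2}}\quad\text{converges to}\quad D\Omega(h_0)\sqrt{\bar\Sigma(h_0)}\int_0^tV_\alpha(s)\,ds.
\]
Here the numerator is lifted continuously from the torus, starting at $0$.
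\end{Corollary}

\subsubsection*{An example: perturbed harmonic oscillator}

Consider $\ddot q+q=\sigma(X^\e)\dot W_2$ with $Y^\e=(\dot q,q)$ and $H(y)=|y|^2/2$, where
\[
dX^\e=\e^{-2}\Big(\frac12-\alpha\Big)\frac{a(Y^\e)X^\e}{1+(X^\e)^2}\,dt+\e^{-1}\sqrt{a(Y^\e)}\,dW_1.
\]
Here $a$ is Lipschitz and lies between positive constants, and $\sigma$ is continuous with $c=\int\sigma^2/\sca'\,dx<\infty$. The measure $\mu_h$ is uniform on a circle, and \eqref{eq:explicit} gives $\nu_h=\mu_h(a)^{\alpha-1}a\,\mu_h$. This is not invariant under the flow unless $a$ is constant on the circle. We find
\[
\bar\beta(h)=\frac c2\,\mu_h(a)^{\alpha-1},\qquad\bar\Sigma(h)=c\,h\,\mu_h(a)^{\alpha-1}.
\]
Extend these evenly to $G=\R$. Then $U$ is a time change of a squared Bessel process of dimension two, so it is unique in law, and both parts of Theorem \ref{thm:long} apply. For $\alpha=\frac12$ and $a\equiv1$ this is the example of \cite{PGS16}. Its energy at time $Tt$ deviates from $h_0$ by approximately $\e^{1/2}T^{1/4}\|\sigma\|_{L^2}\sqrt{h_0}\,V_{1/2}(t)$ whenever $1\ll T\ll\e^{-2}$. By part (ii) this description fails at $T=\e^{-2}$, so the range in (i) is sharp.

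\section{Auxiliary lemmas}\label{sec:aux}

We first change the fast variable. By It\^o's formula, $\sca(X^\e)$ solves an equation of the form \eqref{eq:X} with coefficients $\sca'|\varphi|^2\psi$ and $\sca'\varphi$ in place of $\phi$ and $\varphi$. As $|x|\to\infty$,
\begin{equation}\label{eq:sasym}
|\sca(x)|\sim(|x|/2\alpha)^{2\alpha},\qquad\sca'(x)^2\sim|\sca(x)|^{2-\gamma}.
\end{equation}
\emph{From now on $x$ is the new variable and $\phi,\varphi,b_2,\sigma,\kappa$ are the coefficients in this variable.} With $p=|\varphi|^{-2}$, our assumptions give
\begin{equation}\label{eq:new}
p(x,y)\asymp(1+|x|)^{\gamma-2},\qquad g(x):=\sup_y\,p\,(|\phi|+|b_2|+\Tr\sigma\sigma^T)\in L^1(\R).
\end{equation}
Moreover $\kappa=\exp(2\int_0^xp\phi\,du)$, and the measure $m\,dx$ becomes $\kappa p\,dx$. We use the operators
\[
\cL u=\tfrac12u_{xx}+p\phi\,u_x=\frac{(\kappa u_x)_x}{2\kappa},\qquad B=b_1\cdot\nabla_y,\qquad\cG=b_2\cdot\nabla_y+\tfrac12\Tr(\sigma\sigma^TD_y^2).
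\]

Write $X_t=Z^\e_t/\eta$ and $Y_t=Y^\e(Tt)$, and let $M^\e$ be the martingale part of $Z^\e$. Then $d\qv X=\eta^{-\gamma}p^{-1}dt$ and $\e^2=\delta^2\eta\le\eta$. For a function $f(x,y)$ define
\[
I_t[f]=\eta\int_0^tf(X_s,Y_s)\,d\qv X_s.
\]
In this notation
\begin{equation}\label{eq:dict}
\int_0^tf(X_s,Y_s)\,ds=\eta^{\gamma-1}I_t[pf],\qquad\int_0^tf(X_s,Y_s)\,d\qv{M^\e}_s=I_t[\eta f].
\end{equation}
If $v'$ is locally absolutely continuous, the It\^o--Tanaka and occupation formulas give
\begin{equation}\label{eq:itox}
\eta v(X_t)-\eta v(X_0)=I_t[\cL v]+\int_0^tv'(X_s)\,dM^\e_s.
\end{equation}
For a scalar or vector valued $F\in C^2(\R^d)$ we have
\begin{equation}\label{eq:itoy}
F(Y_t)-F(y_0)=T\int_0^tBF(Y_s)\,ds+\delta^2I_t[p\,\cG F]+\delta N_t^\e,
\end{equation}
where $N^\e$ is a local martingale with $\qv{N^\e}=I[p\,DF\sigma\sigma^TDF^T]$.

The first lemma bounds $I$ uniformly in $\e$ and $T$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

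\begin{Lemma}\label{lem:occ}
Let $q\ge2$, $t_0>0$ and $\alpha'=\min(\alpha,\frac12)$. There is a constant $C$, independent of $\e$ and $T$, such that for $0\le s\le t\le t_0$ and $f\in L^1(\R)$,
\begin{gather*}
\|Z^\e_t-Z^\e_s\|_q+\big\|(\qv{M^\e}_t-\qv{M^\e}_s)^{1/2}\big\|_q\le C(t-s)^{\alpha'},\\
\big\|I_t[|f|]-I_s[|f|]\big\|_q\le C\|f\|_{L^1}(t-s)^{\alpha'}.
\end{gather*}
\end{Lemma}

\begin{proof}
Put $Q=\|(\qv{M^\e}_t-\qv{M^\e}_s)^{1/2}\|_q$ and $k(x)=\exp(2\int_0^xg)$. The function $k$ lies between positive constants. For both $v'=k$ and $v'=-1/k$ we have $\cL v\ge0$, so that by \eqref{eq:itox}
\[
\eta v(X_s)-\eta v(X_t)\le\Big|\int_s^tv'(X)\,dM^\e\Big|.
\]
The first choice bounds the negative part of $Z^\e_t-Z^\e_s$ and the second bounds its positive part. For the third choice $v'=2k\int_{-\infty}^x|f|/k$ we have $0\le v'\le C\|f\|_{L^1}$ and $\cL v\ge|f|$. The Burkholder--Davis--Gundy inequality therefore gives
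\begin{equation}\label{eq:Q}
\Big\|\sup_{s\le u\le t}|Z^\e_u-Z^\e_s|\Big\|_q\le CQ,\qquad\big\|I_t[|f|]-I_s[|f|]\big\|_q\le C\|f\|_{L^1}Q.
\end{equation}
It remains to bound $Q$. By \eqref{eq:new}, $d\qv{M^\e}\le C(\eta+|Z^\e|)^{2-\gamma}dt$.

If $\gamma\le2$, this rate is at most $C(1+|Z^\e|)$, and $Z^\e_0$ is bounded. The first bound in \eqref{eq:Q}, applied to the stopped process, and Gronwall's lemma show that $\sup_{t\le t_0}|Z^\e_t|$ has uniformly bounded moments. Hence $Q\le C(t-s)^{1/2}$.

If $\gamma>2$, the rate is bounded for fixed $\e$, so $Q<\infty$. With $r=(t-s)^\alpha$,
\[
\qv{M^\e}_t-\qv{M^\e}_s\le Cr^{2-\gamma}(t-s)+(I_t-I_s)\big[\eta\one_{\{|x|\le r/\eta\}}\big].
\]
By \eqref{eq:Q} this gives $Q^2\le Cr^2+CrQ$, and so $Q\le Cr$.
\end{proof}

In the rest of this section we assume that
\begin{equation}\label{eq:K}
\text{for every $t$, }\ \sup_{s\le t}|Y_s|\ \text{ is bounded in probability as $\e\to0$.}
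\end{equation}
This will be checked in the proof of each theorem. We write $A^\e\approx\tilde A^\e$ if the difference tends to zero in probability, uniformly on bounded time intervals. For compact $K\subset\R^d$ let
\[
\|f\|_K=\int_\R\sup_{y\in K}|f(x,y)|\,dx.
\]
Lemma \ref{lem:occ} and \eqref{eq:K} have the following consequence, which we use repeatedly. \emph{To prove $I[f^\e]\approx0$, it suffices to find, for each $K$, functions $\tilde f^\e$ with $I[\tilde f^\e]\approx0$ and with $\limsup_{\e\to0}\|f^\e-\tilde f^\e\|_K$ as small as we wish.} The next lemma supplies such functions.

\begin{Lemma}\label{lem:test}
Let $f\in C_c^2(\R^d)$, and let $v=v^\e\in C^1_c(\R)$ have a Lipschitz derivative. If $\eta\|v\|_\infty+\eta\|v'\|_{L^2}^2\to0$, then $I[f\cL v+\e^2p\,vBf]\approx0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:itox}, \eqref{eq:itoy} and the product rule, the increment of $\eta v(X)f(Y)$ equals
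\[
I[f\cL v+\e^2p\,vBf]+I[\e p\,v'\,Df\sigma\varphi^T+\e^2p\,v\,\cG f]
\]
plus a local martingale with bracket at most $C\eta I[(v')^2+\e^2v^2g]$. The increment tends to zero uniformly. Since $p|\sigma||\varphi|\le g^{1/2}$, the second integrand has $\|\cdot\|_K$ norm at most $C(\e\|v'\|_{L^2}+\e^2\|v\|_\infty)$. By Lemma \ref{lem:occ}, the expected bracket is at most $C\eta(\|v'\|^2_{L^2}+\e^2\|v\|_\infty^2)$. Both bounds tend to zero because $\e^2\le\eta$.
\end{proof}

Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and put $\chi_0=\chi/\int\chi$. Define random finite measures on $\R^d$ by
\[
\Lambda^\e_t[F]=I_t\big[\chi_0(x)F(y)/\kappa(x,y)\big],\qquad\Pi_t^\e[F]=\int_0^tF(Y_s)\,ds.
\]
Both increase with $t$, and we also regard them as measures in $(t,y)$. The first records the position of $Y$ while $X$ is near the origin. Every integrable functional can be expressed through it.

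\begin{Lemma}\label{lem:micro}
If $f(x,y)$ is continuous and $\|f\|_K<\infty$ for all compact $K$, then
\[
I[f]\approx\Lambda^\e\Big[\int_\R f(x,\cdot)\kappa(x,\cdot)\,dx\Big].
\]
\end{Lemma}

\begin{proof}
After subtracting $\chi_0\kappa^{-1}\int f\kappa\,dx$ we may assume that $\int f\kappa\,dx\equiv0$. Cutting off in $x$ and centering again changes $f$ arbitrarily little in $\|\cdot\|_K$. We may thus also assume that $f$ vanishes for large $|x|$. Let
\[
v(x,y)=\int_{-\infty}^x\frac2{\kappa(x',y)}\int_{-\infty}^{x'}(f\kappa)(x'',y)\,dx''\,dx'.
\]
Then $\cL v=f$, $v_x$ vanishes for large $|x|$, and $v$ is bounded on $\R\times K$. For $u=v\,\chi(x/R)$ and large $R$,
\[
\cL u-f=v\,\big(\tfrac12R^{-2}\chi''(x/R)+R^{-1}p\phi\,\chi'(x/R)\big),
\]
which has norm $O(1/R)$. The functions $u_x$ and $u_{xx}$ are continuous and vanish for large $|x|$. Using a fine smooth partition of unity $(f_i)$ on $K$, we can therefore approximate $\cL u$ in $\|\cdot\|_K$ by $\sum_if_i\,\cL[u(\cdot,y_i)]$, with $y_i$ in the support of $f_i$. Lemma \ref{lem:test} applies to each term, and the term with $\e^2$ in that lemma tends to zero in norm.
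\end{proof}

Next we replace $p$ by its average far from the origin. Put
\[
e(x,y)=|x|^{2-\gamma}p(x,y)-1/a_{\sgn x}(y).
\]

\begin{Lemma}\label{lem:cesaro}
Let $\rho=\e^{2\alpha}$, or let $\rho=\eta$ and assume (A6). If $F(z,y)$ is continuous and vanishes unless $c\le|z|\le1/c$, for some $c>0$, then $I[\rho F(\rho x,y)e(x,y)]\approx0$.
\end{Lemma}

\begin{proof}
In both cases $\eta\le\rho\le\e^{2\alpha}$. The functions $e(x,\cdot)$ are bounded and locally Lipschitz, uniformly in $|x|\ge1$. By a partition of unity it suffices to treat $F_*(x)f(y)$, where $f\in C_c^2(\R^d)$, $F_*(x)=\rho F(\rho x,y_*)e(x,y_*)$, and $y_*$ is fixed. We claim that there is $r=r_\e$ with $\rho r\to0$ such that
\begin{itemize}
\item[(a)] the average of $e(\cdot,y_*)$ over $[x-r,x+r]$ tends to zero uniformly in $c/2\le\rho|x|\le2/c$;
\item[(b)] either $b_1\equiv0$ or $\e^2\rho^{-\gamma}(\rho r)^2\to0$.
\end{itemize}
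In the original variable, the interval in (a) lies at distance of order $\rho^{-\gamma/2}$ from the origin and has length of order $(\rho r)\rho^{-\gamma/2}$. On it $\sca'$ is constant up to a factor $1+o(1)$. By \eqref{eq:sasym}, the average in (a) differs by $o(1)$ from the average of the original $|\varphi|^{-2}-1/a_\pm$ over that interval. Hence (A2) gives (a) if $\rho r\to0$ slowly enough. This proves the claim when $b_1\equiv0$, and also when $\rho=\e^{2\alpha}$, since then $\e^2\rho^{-\gamma}=1$. In the remaining case take $\rho r=\e^{-1/2}\rho^{\gamma/2}\le\e^{1/2}$. The original interval then has length of order $\e^{-1/2}$, so (A6) gives (a), and the quantity in (b) equals $\e$.

Now let
\[
v(x)=-\frac1{2r}\int_{x-r}^{x+r}(r-|x-u|)^2F_*(u)\,du,\qquad\text{so that}\qquad\frac12v''(x)=F_*(x)-\frac1{2r}\int_{x-r}^{x+r}F_*(u)\,du.
\]
By (a) and the continuity of $F$, the last average is $o(\rho)$ uniformly in $x$. It is supported where $|x|\asymp1/\rho$, and so is $v$. Also $|v'|\le C\rho r$ and $|v|\le C\rho r^2$. Consequently
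\[
\eta\|v\|_\infty+\eta\|v'\|_{L^2}^2\le C(\rho r)^2,\qquad\|\cL v-F_*\|_K\to0,\qquad\|\e^2pv\|_K\le C\e^2\rho^{-\gamma}(\rho r)^2.
\]
Lemma \ref{lem:test} and (b) give $I[F_*f]\approx0$.
\end{proof}

We can now describe the limit points on any time scale. We view $\Lambda^\e$ and $\Pi^\e$ as continuous processes with values in the finite measures on $\R^d$.

\begin{Lemma}\label{lem:limit}
Assume that $T=1$, or that $T\to\infty$ and (A6) holds. Let $N^\e$ be as in \eqref{eq:itoy}. Then $(Z^\e,N^\e,\Lambda^\e,\Pi^\e)$ is tight. For every limit point $(Z,N,\Lambda,\Pi)$, the zero set of $Z$ has Lebesgue measure zero and carries $d\Lambda_t[1]$. In the filtration generated by the limit, $N$ and $M^\pm=Z^\pm-Z_0^\pm-\frac12\Lambda[\kappa_\pm]$ are continuous local martingales with
\[
\qv N=\Lambda[DF\,\Sigma\,DF^T],\qquad\qv{M^\pm}_t=\int_{[0,t]\times\R^d}\one_{\{\pm Z_s>0\}}|Z_s|^{2-\gamma}a_\pm(y)\,\Pi(ds,dy).
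\]
\end{Lemma}

\begin{proof}
We use two standard facts (\cite[Sections VI.4 and IX.1]{JS03}). Continuous local martingales started at zero are tight if their brackets are tight. Every joint limit of such martingales, their brackets and other continuous adapted processes consists of local martingales with the limiting brackets, in the filtration of the joint limit.

Tightness follows from Lemma \ref{lem:occ}, Kolmogorov's criterion and \eqref{eq:K}. By \eqref{eq:K} the measures can be tested against any continuous function of $y$. The bracket of $N$ is given by Lemma \ref{lem:micro}.

The measure $d\Lambda^\e_t[1]$ is carried by $\{|Z^\e_t|\le2\eta\}$, so its limit is carried by the zero set of $Z$. By \eqref{eq:dict}, \eqref{eq:new} and Lemma \ref{lem:occ}, for $\theta>0$,
\begin{equation}\label{eq:nearzero}
\E\int_0^t\one_{\{|Z^\e_s|<\theta\}}\,ds\le C(\theta+\eta)^{\gamma-1},\qquad\E\int_0^t\one_{\{|Z^\e_s|<\theta\}}\,d\qv{M^\e}_s\le C\theta.
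\end{equation}
Since $\gamma>1$, the first bound shows that the zero set of $Z$ is Lebesgue null.

Fix $j\in C^2(\R)$ with $j(x)=x^+$ for $|x|\ge1$. Then $\int\kappa\,\cL j\,dx=\kappa_+/2$. By \eqref{eq:itox}, Lemma \ref{lem:micro} and \eqref{eq:nearzero},
\[
(Z^\e)^+-(Z_0^\e)^+-\tfrac12\Lambda^\e[\kappa_+]\approx\int_0^\cdot\one_{\{Z^\e>0\}}\,dM^\e.
\]
For $f\in C_c((0,\infty))$, formula \eqref{eq:dict} and Lemma \ref{lem:cesaro} with $\rho=\eta$ give
\begin{align*}
\int_0^\cdot f(Z^\e)\,d\qv{M^\e}=I[\eta f(\eta x)]&\approx I\big[\eta f(\eta x)\,a_+|x|^{2-\gamma}p\big]\\
&=\int_0^\cdot f(Z^\e_s)|Z^\e_s|^{2-\gamma}a_+(Y_s)\,ds.
\end{align*}
Pass to the limit and then let $f$ increase to $\one_{(0,\infty)}$, using the second bound in \eqref{eq:nearzero}. This proves the statement about $M^+$. For $M^-$ use $j(-x)$.
\end{proof}

\section{A simpler case: bounded time intervals}\label{sec:simple}

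In this section $T=1$ and $\delta=\e^{1-\alpha}$.

\begin{Lemma}\label{lem:unique}
Conditions (Z1)--(Z2) determine the law of $(Z,L)$.
\end{Lemma}

\begin{proof}
The functions $k_\pm(t)=\kappa_\pm(y(t))$ and $c_\pm(t)=k_\pm(t)^\gamma/a_\pm(y(t))$ are locally Lipschitz and lie between positive constants. Let $S=Z^+/k_+-Z^-/k_-$. Then
\[
dS^\pm=k_\pm^{-1}dM^\pm+\tfrac12dL-(\dot k_\pm/k_\pm)S^\pm dt.
\]
Hence $L=|S|-|S_0|-\int\sgn(S)\,dS$, and it is enough to determine the law of $S$. Since the zero set of $S$ is Lebesgue null, (Z2) gives
\begin{equation}\label{eq:clock0}
dt=c_{\sgn S_t}(t)\,|S_t|^{\gamma-2}\,d\qv S_t.
\end{equation}
The terms with $dL$ cancel in $dS$. By \eqref{eq:clock0}, the remaining drift has the form $b(t,S_t)\,d\qv S_t$ with $|b(t,z)|\le C|z|^{\gamma-1}$ on bounded time intervals.

Stop $S$ when $t$ or $|S|$ reaches $R$. Then $\int b^2d\qv S\le C\int|S|^\gamma dt$ is bounded. By Girsanov's theorem, the stopped process is a local martingale under an equivalent measure whose density is a fixed functional of that process. Under this measure $S=w(\qv S)$ for a Brownian motion $w$ started at $S_0$. By \eqref{eq:clock0}, up to the stopping time the inverse $\tau$ of $\qv S$ solves
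\[
\tau(u)=\int_0^uc_{\sgn w_v}(\tau(v))\,|w_v|^{\gamma-2}\,dv.
\]
The function $|w_v|^{\gamma-2}$ is almost surely locally integrable, because $\gamma>1$. By Gronwall's lemma the equation has at most one solution. Thus the stopped process is a fixed functional of $w$, and its law is determined under both measures. Finally let $R\to\infty$.
\end{proof}

To separate the noise of the slow motion from the fast motion, here and in the next section, we use a standard observation related to Knight's theorem.
\begin{itemize}
\item[(O)] Let $\Xi$ be a bounded continuous real martingale with $\Xi_0=0$ whose bracket is carried by the zero set of $Z$. Then $\qv{\Xi,M^\pm}=0$ by the Kunita--Watanabe inequality. For small $c>0$, the processes $M^\pm$ therefore remain local martingales, with the same brackets, under the equivalent probability measure with density $1+c\,\Xi_\infty$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:short}]
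Apply \eqref{eq:itoy} with $F(y)=y$. The process $\zeta^\e=\delta^{-1}(Y-y)$ satisfies
\begin{equation}\label{eq:lin}
\zeta^\e_t=\int_0^tA^\e_s\zeta^\e_s\,ds+\delta I_t[pb_2]+N^\e_t,\qquad A^\e_s=\int_0^1Db_1\big(y(s)+\theta(Y_s-y(s))\big)\,d\theta.
\end{equation}
By Lemma \ref{lem:occ}, $I[pb_2]$ and $N^\e$ are tight. Gronwall's lemma, applied until $|Y-y|$ reaches $1$, shows that $\sup_{s\le t}|\zeta^\e_s|$ is bounded in probability. In particular \eqref{eq:K} holds, $Y\approx y$, and $A^\e\approx Db_1(y(\cdot))$.

Take a limit point as in Lemma \ref{lem:limit} and put $L=\Lambda[1]$. The measures $\Lambda$ and $\Pi$ are carried by the graph of $y(\cdot)$. Hence $(Z,L)$ satisfies (Z1)--(Z2), which proves existence, and $\qv N_t=\int_0^t\Sigma(y(s))\,dL_s$.

For $\Xi$ as in (O), the pair $(Z,L)$ satisfies (Z1)--(Z2) under the new measure as well. By Lemma \ref{lem:unique} its law does not change, which means that $\E[\Xi_\infty\mid Z,L]=0$. Let $\lambda$ be a deterministic step function with compact support. Apply this to the real and imaginary parts of
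\[
\exp\Big(i\int_0^t\lambda_s\cdot dN_s+\frac12\int_0^t\lambda_s^T\Sigma(y(s))\lambda_s\,dL_s\Big)-1,
\]
stopped when $L$ reaches $R$, and let $R\to\infty$. We find that, given $(Z,L)$, the process $N$ is centered Gaussian with independent increments and covariance $\int\Sigma(y(s))\,dL_s$. So $(Z,N)$ has the law of $(Z,\int\sqrt{\Sigma(y(s))}\,dV_s)$. The solution of \eqref{eq:lin} depends continuously on $A^\e$ and on the forcing term, and \eqref{eq:zeta} follows.

If $\sigma\equiv0$, divide \eqref{eq:lin} by $\delta$ and use $I[pb_2]\approx\Lambda^\e[\beta]$, which holds by Lemma \ref{lem:micro}.
\end{proof}

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

Now $T\to\infty$, so $Z^\e_0\to0$. By (A5), the function $F=\log(1+|H|^2)$ has bounded first and second derivatives, tends to infinity with $|y|$, and satisfies $BF=0$. Hence \eqref{eq:itoy} and Lemma \ref{lem:occ} give \eqref{eq:K}.

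For a compact $\Phi$-invariant set $K$, let $\cB$ be the domain of the generator $B$ of $\Phi$ on $C(K)$, with the norm $\|f\|_\infty+\|Bf\|_\infty$. The restrictions of $C^1$ functions form a dense invariant subspace of $C(K)$ contained in $\cB$, and therefore a core. It follows that the restrictions of $C^2_c$ functions are dense in $\cB$. The flows $\Phi^\pm$ have the generators $B/a_\pm$, with the same domain.

The main step is to show that the limit of $\Lambda^\e$ is stationary. For this we look at the fast motion at the distance $\e^{-2\alpha}$ that it covers in one unit of the original time.

\begin{Lemma}\label{lem:stat}
For every $f\in C^1(\R^d)$ we have $\Lambda^\e[\cD f]\approx0$.
\end{Lemma}

\begin{proof}
Let $K$ be a sublevel set of $|H|$. By \eqref{eq:K} we may stop all functionals when $Y$ leaves $K$. Put $\rho=\e^{2\alpha}$, so that $\eta/\rho=T^{-\alpha}\to0$. Call $u:\R\to\cB$ \emph{admissible} if it is continuous, compactly supported, and $C^2$ on each of the two closed half-lines. Define
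\[
\cM u=\tfrac12u_{zz}+\frac{|z|^{\gamma-2}}{a_{\sgn z}}Bu\quad(z\ne0),\qquad\cJ u=\tfrac12\big(\kappa_+u_z(0+)-\kappa_-u_z(0-)\big).
\]

\emph{Step 1.} We claim that for admissible $u$,
\begin{equation}\label{eq:meso}
I\big[\rho\,(\cM u)(\rho x,y)\big]+\Lambda^\e[\cJ u]\approx0.
\end{equation}
First let $u=v(z)F(y)$ with $F\in C_c^2$. With $\Delta=v'(0+)-v'(0-)$ and $j$ as in the proof of Lemma \ref{lem:limit}, put
\[
v^\e(x)=\rho^{-1}v(\rho x)+\Delta\,(j(x)-x^+),\qquad v^0(x)=v'(0-)\,x+\Delta\,j(x).
\]
The function $v^\e$ has a Lipschitz derivative, and $\eta\|v^\e\|_\infty+\eta\|(v^\e)'\|^2_{L^2}=O(\eta/\rho)$. By Lemma \ref{lem:test},
\[
I[F\cL v^\e+\e^2p\,v^\e BF]\approx0.
\]
By dominated convergence, $\cL v^\e-\frac12\rho v''(\rho x)-\cL v^0\to0$ in $\|\cdot\|_K$. Since $F\int\kappa\,\cL v^0dx=\cJ u$, Lemma \ref{lem:micro} gives $I[F\cL v^0]\approx\Lambda^\e[\cJ u]$. Since $\e^2=\rho^\gamma$, we also have
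\[
\e^2p\,v^\e=\rho\,|\rho x|^{\gamma-2}v(\rho x)\Big(\frac1{a_{\sgn x}}+e\Big)
\]
up to an error of norm $O(\e^2)$. The term with $e$ is negligible: its part in $|\rho x|\le\theta$ has norm at most $C(\theta+\rho)^{\gamma-1}$, and Lemma \ref{lem:cesaro} applies away from the origin. This proves \eqref{eq:meso} for products.

Every admissible $u$ is a limit of finite sums of such products, in the $C^2$ norm of $\cB$-valued functions on each half-line and with supports in a fixed interval. To see this, approximate $u(0)$, $u_z(0\pm)$ and $u_{zz}$, integrate twice, and multiply by a cutoff equal to one on the support of $u$. Along this approximation $\cM u$ converges in $\|\cdot\|_K$ and $\cJ u$ converges uniformly. By Lemma \ref{lem:occ}, \eqref{eq:meso} holds for $u$.

\emph{Step 2.} For $z,s>0$ let
\[
q_z(s)=c_\alpha\,z\,s^{-1-\alpha}e^{-\xi},\qquad\xi=2\alpha^2z^\gamma/s.
\]
This is a probability density in $s$, and it concentrates at $0$ as $z\to0$. Differentiation gives
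\begin{equation}\label{eq:kernel}
\partial_zq_z=c_\alpha s^{-1-\alpha}(1-\gamma\xi)e^{-\xi},\qquad\tfrac12\partial_z^2q_z=z^{\gamma-2}\partial_sq_z.
\end{equation}
Define $u_\pm(z)=\int_0^\infty q_z(s)\,f\circ\Phi_s^\pm\,ds$. The maps $s\mapsto f\circ\Phi^\pm_s$ are bounded and continuous in $\cB$. Hence $u_\pm:(0,\infty)\to\cB$ are bounded and smooth, $\|u_\pm'(z)\|\le C/z$, and $u_\pm(z)\to f$ in $\cB$ as $z\to0$. By \eqref{eq:kernel} and an integration by parts in $s$,
\begin{equation}\label{eq:harm}
\tfrac12u_\pm''+z^{\gamma-2}Bu_\pm/a_\pm=0.
\end{equation}
We have $\int\partial_zq_z\,ds=0$ and $\|f\circ\Phi^\pm_s-f\|_\infty\le C\min(1,s)$. Dominated convergence therefore gives, uniformly on $K$,
\begin{equation}\label{eq:DN}
\lim_{z\to0}u_\pm'(z)=c_\alpha\int_0^\infty(f\circ\Phi_s^\pm-f)\,s^{-1-\alpha}ds.
\end{equation}

\emph{Step 3.} For $\theta>0$ and $R\ge1$, define an admissible function by
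\[
u(\pm z)=\chi(z/R)\,u_\pm(z+\theta)+\chi(z)\,(f-u_\pm(\theta)),\qquad z\ge0.
\]
By \eqref{eq:DN}, $\cJ u\to\frac12c_\alpha\cD f$ uniformly on $K$ as $\theta\to0$. The contribution of the second summand to $\|\cM u\|_K$ tends to zero with $\theta$. By \eqref{eq:harm}, the first summand contributes
\begin{multline*}
\chi(z/R)\big(z^{\gamma-2}-(z+\theta)^{\gamma-2}\big)Bu_\pm(z+\theta)/a_\pm\\
+R^{-1}\chi'(z/R)\,u_\pm'(z+\theta)+\tfrac12R^{-2}\chi''(z/R)\,u_\pm(z+\theta)
\end{multline*}
to $\cM u(\pm z)$. Thus $\limsup_{\theta\to0}\|\cM u\|_K\le C/R$. The lemma follows from \eqref{eq:meso} and Lemma \ref{lem:occ} on letting $\e\to0$, then $\theta\to0$, and then $R\to\infty$.
\end{proof}

We will use the following two classical results.
\begin{itemize}
\item \emph{Krylov's estimate} (\cite[Chapter 2, Section 3]{Kr80}). If $\xi$ is an It\^o process in $\R^n$ with bounded drift and bounded diffusion matrix $A_l$, then
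\[
\E\int_0^\infty e^{-l}(\det A_l)^{1/n}|f(\xi_l)|\,dl\le C\|f\|_{L^n}.
\]
\item \emph{The balayage formula} (\cite[Theorem VI.4.2]{RY99}). Let $R$ be a continuous semimartingale with $R_0=0$, and let $k$ be a bounded predictable process that is constant on the closure of each excursion interval of $R$ away from zero. Then $k_tR_t=\int_0^tk_s\,dR_s$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:long}]
\emph{Step 1. The limiting measures.} Let $\delta_0=\lim\delta$, which is $0$ in case (i) and $1$ in case (ii). By \eqref{eq:itoy} with $F=H$ and Lemma \ref{lem:micro},
\[
\zeta^\e:=\delta^{-1}(H(Y)-h_0)\approx N^\e+\delta_0\Lambda^\e[\beta_H].
\]
By Lemma \ref{lem:limit} this is tight. Take a limit point as in that lemma, and put
\[
\zeta=N+\delta_0\Lambda[\beta_H],\qquad h_t=h_0+\delta_0\zeta_t.
\]
Then $h$ is the limit of $H(Y)$, and $\qv N=\Lambda[\Sigma_H]$. In particular $\zeta$ is constant on every interval on which $\Lambda[1]$ is constant, and so on every excursion interval of $Z$.

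Write $\Lambda(dt,dy)=d\Lambda_t[1]\,\lambda_t(dy)$ and $\Pi(dt,dy)=dt\,\pi_t(dy)$ with probability measures $\lambda_t$ and $\pi_t$. Both are carried by $K_{h_t}$. Lemma \ref{lem:stat} gives $\Lambda[\cD f]\equiv0$. Dividing \eqref{eq:itoy} by $T$ gives $\Pi[Bf]\equiv0$ for $f\in C^2_c$. We apply this to a countable set of functions that is dense for local $C^1$ convergence. Almost surely, $\lambda_t$ is then stationary for $d\Lambda[1]$-almost every $t$, and $\pi_t$ is $\Phi$-invariant for Lebesgue almost every $t$.

In Steps 2--5 we consider case (ii). Let $\varrho$ be the exit time of $h$ from $G$.

\emph{Step 2. Non-ergodic levels do not contribute.} On the clock $\Lambda[1]$, the process $h$ is an It\^o process with drift $\lambda_t(\beta_H)$ and diffusion matrix $\lambda_t(\Sigma_H)$. These are bounded while $h$ is bounded, and the matrix is nonsingular when $h_t\in\cN$. After localization, Krylov's estimate gives
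\[
\int_0^\infty\one_\cN(h_t)\,d\Lambda_t[1]=0.
\]
By the balayage formula for $Z^+$ and $Z^-$, it follows that
\[
\one_\cN(h_t)|Z_t|=\int_0^t\one_\cN(h_s)\,d(M^++M^-)_s.
\]
A nonnegative local martingale started at zero vanishes. Since $Z_t\ne0$ for almost every $t$, we conclude that $h_t\notin\cN$ for Lebesgue almost every $t$ as well. On $[0,\varrho]$ we therefore have
\begin{equation}\label{eq:ident}
\Lambda(dt,dy)=dL_t\,\nu_{h_t}(dy),\qquad\Pi(dt,dy)=dt\,\mu_{h_t}(dy),
\end{equation}
where $L_t=\int_0^{t\wedge\varrho}\nu_{h_s}(1)^{-1}d\Lambda_s[1]$. By \eqref{eq:norm}, the masses $\nu_h(1)$ lie between positive constants.

\emph{Step 3. Reduction to a Brownian motion.} At ergodic levels put $\bar\kappa_\pm(h)=\nu_h(\kappa_\pm)$. At all other points of $\R^n$ put $\bar\kappa_\pm=\bar a_\pm=1$. Let $c_\pm=\bar\kappa_\pm^\gamma/\bar a_\pm$. These functions lie between positive constants, and by \eqref{eq:norm}
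\begin{equation}\label{eq:two}
c_+^\alpha+c_-^\alpha\equiv2.
\end{equation}
Let $S$ be the process $Z^+/\bar\kappa_+(h)-Z^-/\bar\kappa_-(h)$ stopped at $\varrho$. By the balayage formula and \eqref{eq:ident},
\[
S^\pm_t=\int_0^{t\wedge\varrho}\frac{dM^\pm_s}{\bar\kappa_\pm(h_s)}+\frac12L_t.
\]
So $S$ is a continuous local martingale whose local time at zero is $L$. Write $S=w(\qv S)$, where the Brownian motion $w$ is continued after time $\qv S_\infty$ by an independent Brownian motion. Then $L=\ell(\qv S)$, where $\ell$ is the local time of $w$ at zero. By Lemma \ref{lem:limit} and \eqref{eq:ident},
\begin{equation}\label{eq:clock}
dt=c_{\sgn S_t}(h_t)\,|S_t|^{\gamma-2}\,d\qv S_t\qquad\text{on }[0,\varrho].
\end{equation}
As $|w|^{\gamma-2}$ is locally integrable, this forces $\qv S_\infty=L_\infty=\infty$ when $\varrho=\infty$.

The stopped process $h_{t\wedge\varrho}$ is constant wherever $L$ is. Hence $h_{t\wedge\varrho}=U(L_t)$ for a unique continuous process $U$ that is constant after time $L_\varrho$. Put
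\[
\tau(u)=\int_0^uc_{\sgn w_v}(U(\ell_v))\,|w_v|^{\gamma-2}\,dv.
\]
By \eqref{eq:clock}, $\qv S_t=\tau^{-1}(t)$ for $t\le\varrho$. Therefore
\begin{equation}\label{eq:joint}
h_{t\wedge\varrho}=U\big(\ell(\tau^{-1}(t))\big)\quad(t\ge0),\qquad Z_t^\pm=\bar\kappa_\pm(h_t)\,w(\tau^{-1}(t))^\pm\quad(t\le\varrho).
\end{equation}

\emph{Step 4. The law of $(U,w)$.} Let $f\in C_c^2(G)$ and $l_1<l_2$, and let $\Theta$ be a bounded measurable function of $U$ restricted to $[0,l_1]$. Consider
\[
\Xi_t=\int_0^{t\wedge\varrho}\Theta\,\one_{\{l_1<L_s\le l_2\}}\nabla f(h_s)\cdot dN_s.
\]
By It\^o's formula and \eqref{eq:ident}, $\Xi$ is bounded and
\[
\Xi_\infty=\Theta\Big(f(U(l_2))-f(U(l_1))-\int_{l_1}^{l_2}\cA f(U(l))\,dl\Big).
\]
Its bracket is carried by the zero set of $Z$. By (O), $S$ remains a local martingale under the measure with density $1+c\,\Xi_\infty$, and so $w$ remains a Brownian motion. This means that $\E[\Xi_\infty\mid w]=0$.

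Using countably many $f$, $\Theta$, $l_1$ and $l_2$, we see that the conditional law of $U$ given $w$ almost surely solves the martingale problem in $G$. By uniqueness, $U$ is the solution of that problem and is independent of $w$. Thus \eqref{eq:joint} determines the law of $(Z,h)$ up to time $\varrho$.

\emph{Step 5. The law of the clock.} Let
\[
\Upsilon^\pm_l=\int_0^{\ell^{-1}(l)}\one_{\{\pm w_v>0\}}|w_v|^{\gamma-2}\,dv.
\]
By It\^o's excursion theory these are independent subordinators with the same law. We recall the classical computation of that law. For $\lambda>0$ put $F(z)=\int q_z(s)e^{-\lambda s}ds$. By \eqref{eq:kernel}, $\frac12F''=\lambda z^{\gamma-2}F$, $F(0+)=1$, and
\[
-F'(0+)=c_\alpha\int_0^\infty(1-e^{-\lambda s})s^{-1-\alpha}ds=:C_\alpha\lambda^\alpha.
\]
Hence $F(|w_u|)\exp(C_\alpha\lambda^\alpha\ell_u-\lambda\int_0^u|w_v|^{\gamma-2}dv)$ is a local martingale, bounded up to time $\ell^{-1}(l)$. By optional stopping, $\Upsilon^++\Upsilon^-$ has Laplace exponent $C_\alpha\lambda^\alpha$, and each $\Upsilon^\pm$ has half of it.

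The clock $\ell\circ\tau^{-1}$ is the inverse of
\[
l\mapsto\tau(\ell^{-1}(l))=\sum_\pm\int_0^lc_\pm(U(r))\,d\Upsilon^\pm_r.
\]
Given $U$, this process has independent increments. By \eqref{eq:two}, its increment over $[l_1,l_2]$ has Laplace exponent
\[
\tfrac12C_\alpha\lambda^\alpha\int_{l_1}^{l_2}(c_+^\alpha+c_-^\alpha)(U(r))\,dr=C_\alpha\lambda^\alpha(l_2-l_1).
\]
This does not depend on $U$. So $\ell\circ\tau^{-1}$ is independent of $U$ and has the law of $L_\alpha$, which proves (ii).

\emph{Step 6. Case (i).} Here $h_t\equiv h_0$ is an ergodic level, so \eqref{eq:ident} holds for all times by Step 1. Repeat Steps 3--5 with $\varrho=\infty$, with $U$ defined by $\zeta_t=U(L_t)$, and with $\bar\kappa_\pm$ and $c_\pm$ frozen at $h_0$. The operator in Step 4 is now $\frac12\Tr(\bar\Sigma(h_0)D^2)$ on $\R^n$. Thus $U$ is a Brownian motion with covariance $\bar\Sigma(h_0)$, started at zero and independent of $w$, and \eqref{eq:joint} holds with $\zeta_t$ in place of $h_{t\wedge\varrho}$. This proves (i).
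\end{proof}

\section{Proofs of Proposition \ref{prop:erg} and Corollary \ref{cor:angle}}\label{sec:erg}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
Write $K=K_h$ and $\bar a_\pm=\mu_h(a_\pm)$. Let $\Psi$ be the flow of $\bar a_-b_1/a_-$. Its only invariant probability measure on $K$ is $\mu'=(a_-/\bar a_-)\mu_h$. We have $\Psi_ty=\Phi^-_{\bar a_-t}y=\Phi^+_{\bar a_+A(t,y)}y$, where
\[
A(t,y)=\int_0^t\frac{a_+/\bar a_+}{a_-/\bar a_-}(\Psi_sy)\,ds.
\]
Put $v_\pm=\kappa_\pm\bar a_\pm^{-\alpha}$ and $v=v_++v_-$. A change of variables in \eqref{eq:D} gives
\begin{equation}\label{eq:Dk}
\cD f(y)=\int_0^\infty[f(\Psi_ty)-f(y)]\,k(y,t)\,dt,\qquad k=v_-t^{-1-\alpha}+v_+A^{-1-\alpha}\partial_tA.
\end{equation}
The operator $\cD:\cB\to C(K)$ is bounded, so stationary measures annihilate $\cD f$ for all $f\in\cB$.

For $\lambda\ge0$, let $\cD_\lambda$ be the operator \eqref{eq:Dk} with the kernel $e^{-\lambda t}t^{-1-\alpha}$. By Phillips' theorem (\cite[Theorem 32.1]{Sa99}), it is the restriction to the core $\cB$ of the generator of $\Psi$ time changed by the subordinator with this L\'evy density. This subordinator has strictly positive transition densities on $(0,\infty)$.

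\emph{Step 1. Stationary measures are the invariant measures of a Markov chain.} The function $t^{1+\alpha}k(y,t)$ lies between positive constants. Since $a_\pm$ are Lipschitz on $K$, it equals $k_0(y)+O(t)$ as $t\to0$, uniformly in $y$, with $k_0$ positive and continuous. For large $\lambda$ we therefore have
\[
0\le k(y,t)/k_0(y)-e^{-\lambda t}t^{-1-\alpha}\le C\min(t^{-\alpha},t^{-1-\alpha}).
\]
The right side is integrable. Hence, for large $c$,
\[
k_0^{-1}\cD=\cD_\lambda+c\,(J-\mathrm{Id}),
\]
where $J$ is a Feller Markov kernel on $K$ with $J\ge\frac12\mathrm{Id}$. With the Feller Markov kernel $R=c(c-\cD_\lambda)^{-1}$, this reads
\[
k_0^{-1}\cD=(JR-\mathrm{Id})(c-\cD_\lambda).
\]
Since $(c-\cD_\lambda)\cB$ is dense in $C(K)$, a measure $\nu$ on $K$ is stationary if and only if $k_0\nu$ is invariant for $JR$.

This has three consequences. First, a stationary probability measure exists, by the Krylov--Bogolyubov theorem. Second, if there are two, then the positive and negative parts of their difference are nonzero, mutually singular stationary measures. Third, a stationary measure satisfies $k_0\nu\ge\frac12(k_0\nu)R$, so that for Borel sets $E$
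\begin{equation}\label{eq:qi}
\nu(E)=0\quad\Longrightarrow\quad\int_K\int_0^\infty\one_E(\Psi_ty)\,dt\,\nu(dy)=0.
\end{equation}
For uniqueness it is now enough to show that $\mu'\ll\nu$ for every nonzero stationary measure $\nu$.

\emph{Step 2. Absolute continuity.} We have $v^{-1}\cD=\cD_0+\mathcal E$, where
\[
\mathcal EF(y)=-\frac{v_+(y)}{v(y)}\int_0^\infty[F(\Psi_ty)-F(y)]\,\partial_t\Delta(t,y)\,dt,\qquad\Delta=\frac{A^{-\alpha}-t^{-\alpha}}\alpha.
\]
Let $\omega(t)=(\log(2+t))^{-q}$. The difference $A(t,y)-t$ is the integral in \eqref{eq:log} taken over a time comparable to $t$. Hence $|A-t|\le Ct\,\omega(t)$, and
\[
|\Delta|\le Ct^{-\alpha}\omega(t),\qquad|\partial_t\Delta|\le Ct^{-1-\alpha}.
\]
Split the integral at $t_*\ge1$ and integrate by parts on $[0,t_*]$. This gives, for $F\in\cB$,
\begin{equation}\label{eq:Ebound}
\|\mathcal EF\|_\infty\le C\big(\|BF\|_\infty\,t_*^{1-\alpha}\omega(t_*)+\|F\|_\infty\,t_*^{-\alpha}\big).
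\end{equation}

Let $P_l$ be the semigroup generated by $\cD_0$. Thus $P_lf=\int l^{-\gamma}\pi(l^{-\gamma}t)\,f\circ\Psi_t\,dt$ for a one-sided stable density $\pi$. This density is smooth on $\R$ and unimodal (\cite{Sa99}), so $\pi'\in L^1$. For $f\in C(K)$ it follows that $P_lf\in\cB$ and $\|BP_lf\|_\infty\le Cl^{-\gamma}\|f\|_\infty$.

Put $\tilde\nu=v\nu$, which annihilates the range of $\cD_0+\mathcal E$. For $l\ge1$, apply \eqref{eq:Ebound} with $t_*=l^\gamma/\omega(l)\ge l$ to get
\[
\Big|\frac d{dl}\tilde\nu(P_lf)\Big|=|\tilde\nu(\cD_0P_lf)|=|\tilde\nu(\mathcal EP_lf)|\le C\|f\|_\infty\frac{\omega(l)^\alpha}l.
\]
The right side is integrable at infinity because $q\alpha>1$. Hence $\tilde\nu P_l$ converges in total variation as $l\to\infty$. The bound on $BP_lf$ shows that the limit is $\Psi$-invariant, so it equals $\tilde\nu(K)\mu'$. By \eqref{eq:qi} each $\tilde\nu P_l$ is absolutely continuous with respect to $\nu$, and therefore so is $\mu'$. This proves that $h$ is an ergodic level.

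\emph{Step 3. The special cases.} On a point or a periodic orbit, the integral in \eqref{eq:log} is bounded. On a Diophantine torus the integrand is a Lipschitz function of mean zero. It is within $O(1/N)$ of a trigonometric polynomial of degree $N$ and mean zero, whose integrals along orbits are bounded by a fixed power of $N$. Taking $N$ to be a small power of $t$ gives a polynomial rate in \eqref{eq:log}. Finally, if $a_+/a_-$ is constant on $K$, the integrand vanishes, $A=t$ and $\cD=v\cD_0$. Then $2\mu'/v$ is stationary and satisfies \eqref{eq:norm}, which is \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:angle}]
We have $H(Y)\approx h_0$, and $H$ is proper. With probability tending to one, $Y$ therefore stays in a compact part of the domain of $\vartheta$ during a given bounded interval. Formula \eqref{eq:itoy}, applied to the lift of $\vartheta$, and Lemma \ref{lem:occ} give
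\[
\frac{\vartheta(Y_t)-\vartheta(y(Tt))}{T\delta}=\int_0^t\frac{\Omega(h_0+\delta\zeta^\e_s)-\Omega(h_0)}\delta\,ds+O(1/T),
\]
where the error bound holds in probability, uniformly on that interval. Since $\zeta^\e$ is tight and $\Omega\in C^1$, the right side is $\approx D\Omega(h_0)\int_0^t\zeta_s^\e\,ds$. Theorem \ref{thm:long}(i) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS07} L. Caffarelli, L. Silvestre, \textit{An extension problem related to the fractional Laplacian}, Communications in Partial Differential Equations 32, pp. 1245--1260 (2007).

\bibitem{DK57} D. A. Darling, M. Kac, \textit{On occupation times for Markoff processes}, Transactions of the American Mathematical Society 84, pp. 444--458 (1957).

\bibitem{FW12} M. Freidlin, A. Wentzell, \textit{Random Perturbations of Dynamical Systems}, 3rd ed., Springer (2012).

\bibitem{HL03} R. H\"opfner, E. L\"ocherbach, \textit{Limit theorems for null recurrent Markov processes}, Memoirs of the American Mathematical Society 161, no. 768 (2003).

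\bibitem{JS03} J. Jacod, A. N. Shiryaev, \textit{Limit Theorems for Stochastic Processes}, 2nd ed., Springer (2003).

\bibitem{K68} R. Z. Khasminskii, \textit{On the averaging principle for It\^o stochastic differential equations}, Kybernetika 4, pp. 260--279 (in Russian) (1968).

\bibitem{KK01} R. Z. Khasminskii, N. Krylov, \textit{On averaging principle for diffusion processes with null-recurrent fast component}, Stochastic Processes and their Applications 93, pp. 229--240 (2001).

\bibitem{Kr80} N. V. Krylov, \textit{Controlled Diffusion Processes}, Springer (1980).

\bibitem{KP08} S. Kuksin, A. Piatnitski, \textit{Khasminskii--Whitham averaging for randomly perturbed KdV equation}, Journal de Math\'ematiques Pures et Appliqu\'ees 89, pp. 400--428 (2008).

\bibitem{Ku92} T. G. Kurtz, \textit{Averaging for martingale problems and stochastic approximation}, Applied Stochastic Analysis, Lecture Notes in Control and Information Sciences 177, Springer, pp. 186--209 (1992).

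\bibitem{MO69} S. A. Molchanov, E. Ostrovskii, \textit{Symmetric stable processes as traces of degenerate diffusion processes}, Theory of Probability and its Applications 14, pp. 128--131 (1969).

\bibitem{N03} \textit{A note on averaging and homogenization}, Stochastics and Dynamics 3 (2003), doi:10.1142/S0219493703000656.

\bibitem{PG15} Z. Pajor-Gyulai, \textit{Dynamical systems perturbed by a diffusion driven by a null-recurrent fast motion}, preliminary report on joint work with M. Salins, AMS meeting abstract 1107-60-164 (2015).

\bibitem{PGS16} Z. Pajor-Gyulai, M. Salins, \textit{On dynamical systems perturbed by a null-recurrent fast motion: The continuous coefficient case with independent driving noises}, Journal of Theoretical Probability 29, pp. 1083--1099 (2016), arXiv:1410.4625.

\bibitem{PGS17} Z. Pajor-Gyulai, M. Salins, \textit{On dynamical systems perturbed by a null-recurrent motion: The general case}, Stochastic Processes and their Applications 127, pp. 1960--1997 (2017), arXiv:1508.05346.

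\bibitem{Ph24} M. Phalempin, \textit{Slow-fast systems in infinite measure, with or without averaging}, arXiv:2408.03009 (2024).

\bibitem{RY99} D. Revuz, M. Yor, \textit{Continuous Martingales and Brownian Motion}, 3rd ed., Springer (1999).

\bibitem{Sa99} K. Sato, \textit{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press (1999).

\bibitem{ST10} P. R. Stinga, J. L. Torrea, \textit{Extension problem and Harnack's inequality for some fractional operators}, Communications in Partial Differential Equations 35, pp. 2092--2122 (2010).

\bibitem{SV79} D. W. Stroock, S. R. S. Varadhan, \textit{Multidimensional Diffusion Processes}, Springer (1979).

\end{thebibliography}
\end{document}
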